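\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\sK}{\mathsf K}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
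\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\SOSp}{\mathrm{SOSp}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[Super Pfaffians and an enhanced Brauer category]{Invariants of the special orthosymplectic supergroup and an enhanced Brauer category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first express the product of two super Pfaffians as an explicit polynomial in scalar products. We then use this formula to enlarge the Brauer category by one generator, and prove that the result is equivalent to the category of tensor powers of the natural representation of $\SOSp(m|2n)$, for all $m\ge1$ and $n\ge0$. This confirms a prediction of Lehrer and Zhang, whose theorem on $\SO_m$ is the case $n=0$. We also determine all relations in the ring of vector invariants of $\osp(m|2n)$, and prove the quantum analogue of the equivalence. Finally, we show that in odd characteristic $p$ the Lehrer--Zhang presentation for $\SO_m$ is valid if and only if $m+2<3p$, and that one more relation makes it valid for every odd $p$.
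\end{abstract}
\maketitle

\section{Introduction}

\subsection{History}
Brauer \cite{B} described the tensor invariants of the orthogonal and symplectic groups by diagrams. In the formulation of Lehrer and Zhang \cite{LZ1}, there is a functor from the Brauer category to the category of tensor powers of the natural module. The first fundamental theorem (FFT) says that this functor is full, and the second (SFT) describes its kernel.

The group $\SO_m(\C)$ has a further invariant, the determinant. In \cite{LZ2}, Lehrer and Zhang adjoined a corresponding generator to the Brauer category. They required it to be harmonic and alternating, and its product with its dual to be the antisymmetriser. Their main theorem is that the resulting category is \emph{equivalent} to the category of tensor representations of $\SO_m$. In particular, the SFT follows from these relations.

For the supergroup $\OSp(m|2n)$, both fundamental theorems are known \cite{S,DLZ,LZ4,Z,C}. Its identity component $\SOSp(m|2n)$ has the same invariants as the Lie superalgebra $\osp(m|2n)$. Here the determinant is replaced by Sergeev's super Pfaffian, of degree $m(2n+1)$, and the FFT is again known \cite{S,LZ3}. The extension of the enhanced Brauer category to this case was proposed in \cite{LZ2}. In the survey \cite{LZ5}, Lehrer and Zhang predict that such a category can be constructed and is equivalent to the category of tensor modules, and they report that this is so for $\SOSp(1|2n)$. We know of no earlier result of this kind with $m\ge2$ and $n\ge1$.

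\subsection{This work}
We construct the predicted category and prove the equivalence for all $m\ge1$ and $n\ge0$ (Theorem \ref{thm:main}). The relations specialise to those of \cite{LZ2} when $n=0$. As in that case, the SFT does not have to be imposed.

The method of \cite{LZ2} divides by the squared length of the determinant. For $m\ge2$ and $n\ge1$ the super Pfaffian has length zero (Remark \ref{rem:null}), so another argument is needed. Ours has two ingredients. The first is a closed formula for the product of two super Pfaffians (Theorem \ref{thm:prod}). The second is that a certain standard module for the Brauer category becomes simple once the SFT for $\OSp(m|2n)$ is imposed on it (Theorem \ref{thm:simple}).

The same ingredients give a presentation of the commutative ring of vector invariants of $\osp(m|2n)$ (Theorem \ref{thm:ring}). They also give the quantum version of the equivalence over $\C[[h]]$ (Theorem \ref{thm:quantum}). The closest earlier quantum result is the FFT of \cite{LZZ}, which for even $m$ is confined to degrees below $m(2n+1)$.

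It is stated in the introduction of \cite{LZ2} that the results there hold in characteristic $p>m$, and can be extended to every odd characteristic. We find the exact range (Theorem \ref{thm:p}): the presentation for $\SO_m$ is valid precisely when $m+2<3p$. It therefore fails for $\SO_7$ in characteristic $3$. We do not treat $n>0$ in positive characteristic. Nor do we treat characteristic $2$, where there are additional invariants \cite{DF}.

\section{Preliminaries}

Let $V=\C^{m|2n}$, with $m\ge1$, carry a non-degenerate even supersymmetric form. Put $G=\OSp(V)$, $G'=\SOSp(V)$ and
\[
\delta=m-2n,\qquad \ell=2n+1,\qquad d=m\ell,\qquad \rho=(\ell^m).
\]
Thus $\rho$ is the partition of $d$ with $m$ rows of length $\ell$. The $G'$-invariants of a $G$-module $M$ are the direct sum of $M^G$ and the space $M^{G,\det}$ on which $G$ acts by the non-trivial character of $G/G'$.

Let $E$ be an ordinary vector space with basis $x_1,\dots,x_N$, and write $S_\lambda E$ for its Schur functors. The supersymmetric algebra $\CS[E]=S(V\ot E)$ is the algebra of polynomials in $N$ generic vectors $x_1,\dots,x_N$ of $V$. Each of these has $m$ commuting coordinates, which we take to be orthonormal, and $2n$ anticommuting ones. Let $\CP[E]=S(S^2E)$, and write $(u,v)$ for the generator given by $u,v\in E$. Sending it to the scalar product of $u$ and $v$ defines a homomorphism $\CP[E]\to\CS[E]$.

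For tuples $u,v$ in $E$, let $Q(u,v)$ be the matrix with entries $(u_i,v_j)$, and put $D(u)=\det Q(u,u)$. For $u\in E^m$, let $\det_0(u)$ be the determinant of the commuting coordinates. We take the following as known; see \cite{S}, \cite{LZ3} and \cite{DLZ}, and in particular \cite[II, \S4.5]{S} for the generators of the ideal.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item The map $\CP[E]\to\CS[E]^G$ is surjective. The algebra $\CP[E]$ is the direct sum of the $S_\lambda E$ for which $\lambda$ has even parts, and the kernel $\CJ[E]$ is the sum of those with $\lambda_{m+1}>2n$. As an ideal, $\CJ[E]$ is generated by the elements $D(u)^{n+1}$ with $u\in E^{m+1}$.
\item There are elements $\Omega(u)\in\CS[E]^{G,\det}$, polynomial in $u\in E^m$ and natural in $E$, such that
\[
\Omega(u)^2=D(u)^\ell,\qquad \Omega(gu)=\det(g)^\ell\,\Omega(u)\quad(g\in\GL_m),
\]
and $\Omega(u)\equiv\det_0(u)^\ell$ modulo the anticommuting coordinates. They span a copy of $S_\rho E$, which generates $\CS[E]^{G,\det}$ as a $\CP[E]$-module.
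\end{enumerate}
\end{theorem}

The $\Omega(u)$ are the \emph{super Pfaffians}. For $u,v\in E^m$, put
\[
P(t)=\det\begin{pmatrix}(1-t)Q(u,u)&-tQ(u,v)\\ Q(v,u)&Q(v,v)\end{pmatrix},
\]
so that $P(0)=D(u)D(v)$ and $P(1)=\det Q(u,v)^2$. Define
\begin{equation}\label{eq:K}
K(u,v)=\det Q(u,v)\;P(0)^n\sum_{k=0}^n\,[t^k]\left(\frac{P(t)}{P(0)}\right)^{-1/2},
\end{equation}
where $[t^k]$ denotes the coefficient of $t^k$. That coefficient has denominator dividing $P(0)^k$. Hence $K(u,v)$ is a polynomial in the scalar products, and is divisible by $\det Q(u,v)$. Directly from the definition,
\begin{equation}\label{eq:Kprops}
K(gu,g'v)=\det(gg')^\ell K(u,v),\qquad K(u,u)=D(u)^\ell.
\end{equation}

\begin{theorem}\label{thm:prod}
In $\CS[E]$ we have $\Omega(u)\Omega(v)=K(u,v)$ for all $u,v\in E^m$.
\end{theorem}

\begin{example}
If $n=0$, then $K(u,v)=\det Q(u,v)$. If $n=1$, then
\[
K(u,v)=\det Q(u,v)\bigl(P(0)-\tfrac12P'(0)\bigr).
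\]
For $m=n=1$ this is $\frac32(u,u)(u,v)(v,v)-\frac12(u,v)^3$.
\end{example}

The proof is in \S\ref{s:prod}. We first relate these polynomials to diagrams.

\section{The category $\CT$.}

Let $\CT$ be the symmetric tensor category with objects $V^{\ot r}$ $(r\in\N)$ and morphism spaces $\CT_r^s=\Hom_{G'}(V^{\ot r},V^{\ot s})$. Let $\CB=\CB(\delta)$ be the Brauer category \cite{LZ1}. The space $\CB_r^s$ has as basis the pairings of $r$ lower and $s$ upper points, and a closed loop has value $\delta$. The generators are the strand $I$, the cup $U$, the cap $A$ and the crossing $X$. The form on $V$ gives a symmetric tensor functor $\CF:\CB\to\CT$. In all our categories, bending strands identifies morphisms $r\to s$ with morphisms $0\to r+s$.

\subsection{Diagrammatics}\label{ss:diag}
We use a standard dictionary between tensors and polynomials, in the spirit of \cite{H}. A \emph{$\CB$-module} is a linear functor $r\mapsto M(r)$ from $\CB$ to vector spaces. For such a module put
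\[
M[E]=\bigoplus_r\bigl(M(r)\ot E^{\ot r}\bigr)_{\Sym_r},
\]
the subscript denoting coinvariants. Its elements are pictured as diagrams whose ends are labelled by vectors of $E$. The modules $\CP(r)=\CB_0^r$ and $\CS(r)=V^{\ot r}$ give the algebras of \S2.

If $\dim E=r$, the multilinear part of $M[E]$ is $M(r)$. Under Schur--Weyl duality the Specht module $S^\lambda$ in $M(r)$ corresponds to $S_\lambda E$ in $M[E]$. We say that elements of the $S^\lambda$-isotypic component have \emph{type} $\lambda$. An element of $M(r)$ is \emph{harmonic} if it is killed by $\CB_r^{r-2}$.

Divide $k\ell$ ends into $k$ consecutive \emph{blocks} of size $\ell$. For $w\in M(k\ell)$, let $w(u_1,\dots,u_k)\in M[E]$ be obtained by labelling the $i$-th block with $u_i$. If the $u_i$ form a basis of $E$, this identifies the elements symmetric within each block with the part of $M[E]$ of degree $\ell$ in each $u_i$. There are therefore unique block-symmetric elements
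\[
\Lambda\in\CT_0^d,\quad \sK\in\CB_0^{2d}\qquad\text{with}\qquad \Lambda(u)=\Omega(u),\quad \sK(u,v)=K(u,v).
\]

Adjoining labelled cups makes $M[E]$ a $\CP[E]$-module. There are also commuting operators $\nabla_{ij}$ on $M[E]$: apply a cap to an ordered pair of ends labelled $x_i,x_j$, and sum over all such pairs.

\begin{lemma}\label{lem:cayley}
Let $D=D(x_1,\dots,x_{m+1})$, and suppose that $w\in M[E]$ involves none of the labels $x_1,\dots,x_{m+1}$. If $D^sw=0$ for some $s$, then $D^{n+1}w=0$.
\end{lemma}

\begin{proof}
For every value of the parameter $\delta$ we have, in $\CP[E]$,
\[
\det(\nabla_{ij})_{i,j\le m+1}\,D^s=\prod_{j=0}^{m}(2s+j)(2s+\delta-m-2+j)\cdot D^{s-1}.
\]
For large integers $\delta$, the algebra $\CP[E]$ embeds in the functions of $N$ vectors in $\C^\delta$, the $\nabla_{ij}$ become Laplacians, and this is the one-matrix rectangular symmetric Cayley identity \cite[\S2.2]{CSS}. The general case follows since both sides are polynomial in $\delta$.

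For $\delta=m-2n$ the scalar is non-zero when $s>n+1$. Since $\nabla_{ij}(fw)=(\nabla_{ij}f)w$ for $i,j\le m+1$, we may lower $s$ to $n+1$.
\end{proof}

The next lemma is well known (cf.\ \cite{N}). Let $s_{ij}\in\CB_r^r$ be the transposition of $i$ and $j$, and let $e_{ij}$ have a cap and a cup at $i,j$.

\begin{lemma}\label{lem:casimir}
The elements $z_r=r(\delta-1)+2\sum_{i<j}(s_{ij}-e_{ij})$ satisfy $z_sb=bz_r$ for all $b\in\CB_r^s$. On a harmonic element of type $\lambda$, $z_r$ acts by
\[
\gamma(\lambda)=\sum_i\lambda_i(\lambda_i+\delta-2i).
\]
\end{lemma}

\begin{proof}
Permutations commute with $z_r$. For $b=I^{\ot r}\ot U$ and $i\le r$ we have $s_{i,r+1}b=e_{i,r+2}b$ and $s_{i,r+2}b=e_{i,r+1}b$. Also $(s_{r+1,r+2}-e_{r+1,r+2})b=(1-\delta)b$. Hence $z_{r+2}b=bz_r$, and the case of a cap follows by reflection. On a harmonic element of type $\lambda$ the $e_{ij}$ vanish, and $\sum s_{ij}$ acts by the sum of the contents of $\lambda$.
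\end{proof}

\subsection{The Brauer subcategory}
Let $\CJ$ be the kernel of $\CF:\CB\to\CT$. This tensor ideal is determined by the module $r\mapsto\CJ_0^r$, which corresponds to the ideals $\CJ[E]$ of Theorem \ref{thm:known}(1). A module $M$ is killed by $\CJ$ if and only if $\CJ[E]M[E]=0$ for all $E$. Indeed, one may apply $b\in\CJ_r^s$ to $w\in M(r)$ by placing the bent form of $b$ beside $w$ and then applying caps.

\section{Proof of Theorem \ref{thm:prod}.}\label{s:prod}

\begin{proof}
By naturality we may assume that $u$ and $v$ together form a basis of $E$. We work in the even part of $\CS[E]$, with the non-zero-divisor $\det_0(u)\det_0(v)$ inverted. Congruences are taken modulo nilpotent elements. The matrices $Q(u,u)$, $Q(u,v)$ and $Q(v,v)$ are now invertible. Put
\[
C=Q(u,u)^{-1},\qquad Y=Q(u,u)-Q(u,v)Q(v,v)^{-1}Q(v,u).
\]
Then $Y\equiv0$, and taking a Schur complement gives $P(t)/P(0)=\det(1-tCY)$.

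Introduce commuting variables $a_1,\dots,a_m$ and write $y(a)=\sum Y_{ij}a_ia_j$. Wick's formula states that
\[
f(t):=\det(1-tCY)^{-1/2}=\sum_{k\ge0}\frac{t^k}{4^k(k!)^2}\Bigl(\sum_{i,j}C_{ij}\frac{\partial^2}{\partial a_i\partial a_j}\Bigr)^k y(a)^k.
\]
For real matrices with $C$ positive definite, both sides are the mean of $e^{ty(a)/2}$ for the centred Gaussian measure of covariance $C$. In each degree the formula is a polynomial identity, so it holds over any commutative $\C$-algebra.

Another Schur complement gives
\[
y(a)=D\Bigl(v_1,\dots,v_m,\sum a_iu_i\Bigr)\Big/D(v).
\]
Hence $y(a)^{n+1}=0$ by Theorem \ref{thm:known}(1). So $f$ is a polynomial of degree at most $n$, and the sum in \eqref{eq:K} equals $f(1)$. Moreover $f(1)\equiv1$ and $f(1)^2=P(0)/P(1)$.

By Theorem \ref{thm:known}(2), the element
\[
\xi=\frac{\Omega(u)\Omega(v)}{P(0)^n\det Q(u,v)}
\]
also satisfies $\xi\equiv1$ and $\xi^2=P(0)/P(1)$. Since $\xi+f(1)$ is a unit, $\xi=f(1)$.
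\end{proof}

\begin{remark}\label{rem:null}
The theorem says that $\Lambda\ot\Lambda=\CF(\sK)$. Also $\Lambda$ is harmonic, because $\CS[E]^{G,\det}$ vanishes in degrees below $d$.

Write $P(t)=\sum P_it^i$. Then $K/\det Q(u,v)$ is a combination of products $P_{i_1}\cdots P_{i_n}$ with $i_1+\dots+i_n\le n$. Setting $Q(u,u)=Q(v,v)=0$ kills every $P_i$ except $P_m$, and hence kills $K$ if $m\ge2$ and $n\ge1$. In that case every diagram in $\sK$ has a cup within each half. Pairing one half with $\Lambda$ gives $(\Lambda,\Lambda)=0$.
\end{remark}

\section{The enhanced Brauer category $\wt\CB(m|2n)$.}

\subsection{Definition of $\wt\CB(m|2n)$}
Write $X_i$ for the crossing of strands $i$ and $i+1$.

\begin{definition}\label{def:cat}
The category $\wt\CB=\wt\CB(m|2n)$ is the $\C$-linear strict symmetric tensor category with objects $\N$ and symmetry given by $X$, generated by $I,U,A,X$ and $\Delta\in\wt\CB_0^d$, with the following relations.
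\begin{enumerate}
\item The relations of $\CB(m-2n)$.
\item (Harmonicity) $b\circ\Delta=0$ for all $b\in\CB_d^{d-2}$.
\item (Young symmetry) For $1\le i<d$,
\begin{align*}
X_i\Delta&=\Delta&&\text{if }\ell\nmid i,\\
(1+X_i+X_{i-1}X_i+\dots+X_{i-\ell+1}\cdots X_i)\Delta&=0&&\text{if }\ell\mid i.
\end{align*}
\item $\Delta\ot\Delta=\sK$.
\end{enumerate}
\end{definition}

For $n=0$, relation (3) says that $\Delta$ is alternating, and (4) is the bent form of $\Delta\circ\Delta^*=\Sigma_m$, where $\Sigma_m$ is the antisymmetriser. These are the relations of \cite[Definition 5.1]{LZ2}. The word ``symmetric'' includes the rule that a strand may be slid across $\Delta$. A form of this rule is listed explicitly in \cite[\S3]{LZ5}.

The first line of (3) says that $\Delta$ is block-symmetric. The second says that symmetrising a block together with the next end kills $\Delta$; that is, the raising operators of $\mathfrak{gl}_m$ kill $\Delta(x_1,\dots,x_m)$. So a block-symmetric element $w$ of any module satisfies (3) if and only if $w(gu)=\det(g)^\ell w(u)$. If such a $w$ is non-zero, it generates a copy of $S^\rho$ under $\Sym_d$.

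Let $W$ be the $\CB$-module generated by an element $\Delta\in W(d)$ subject only to (2) and (3). Every Brauer diagram factors uniquely into caps, followed by a permutation, followed by cups. Hence $W(r)=0$ for $r<d$, and
\begin{equation}\label{eq:W}
W(d)=S^\rho,\qquad W[E]=\CP[E]\ot S_\rho E.
\end{equation}

\subsection{Some computations}
We first show that the relations imply the SFT for $G$. This extends \cite[Theorem 5.5(2)]{LZ2}.

\begin{theorem}\label{thm:J}
The functor $\CB\to\wt\CB$ kills $\CJ$.
\end{theorem}

\begin{proof}
Let $M(r)=\wt\CB_0^r$. The tensor product makes $M[E]$ a commutative $\CP[E]$-algebra, in which $\Delta(u)\Delta(v)=K(u,v)$. Computing $\Delta(u)^2\Delta(v)^2$ in two ways and using \eqref{eq:Kprops}, we see that the kernel $\mathcal I$ of $\CP[E]\to M[E]$ contains
\[
K(u,v)^2-D(u)^\ell D(v)^\ell.
\]

Take $\dim E=m+1$, $u=(x_1,\dots,x_m)$ and $v=(x_2,\dots,x_{m+1})$. Regard $\CP[E]$ as the ring of functions on the symmetric bilinear forms on $E$. At the form for which the $x_i$ are orthonormal, $\det Q(u,v)=0$, so the displayed element takes the value $-1$. The zero set of $\mathcal I$ is $\GL(E)$-stable, and therefore contains no non-degenerate form.

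By the Nullstellensatz, $\mathcal I$ contains a power of $D=D(x_1,\dots,x_{m+1})$. Lemma \ref{lem:cayley} with $w=1$ gives $D^{n+1}\in\mathcal I$. The result follows from naturality in $E$ and Theorem \ref{thm:known}(1).
\end{proof}

The next lemma is an instance of Weyl's vanishing theorem for traceless tensors when $n=0$. It is closely related to the classification in \cite{CH} of the indecomposable objects killed by $\CF$. We give a direct proof.

\begin{lemma}\label{lem:vanish}
Let $M$ be a module killed by $\CJ$. If $\lambda_1\ge2n+2$ and $\lambda_m\ge n+1$, then $M$ has no non-zero harmonic element of type $\lambda$.
\end{lemma}

\begin{proof}
Put $s=n+1$ and $r=|\lambda|$. Let $E$ and $E'$ have bases $x_1,\dots,x_r$ and $y_1,\dots,y_r$. Define
\[
\pi:\CP[E\oplus E']\longrightarrow S(E\ot E')=\bigoplus_\mu S_\mu E\ot S_\mu E'
\]
by killing all $(x_i,x_j)$ and $(y_i,y_j)$, and write $b_{ij}=(x_i,y_j)$. The image $\bar\CJ$ of $\CJ[E\oplus E']$ is an ideal stable under $\GL(E)\times\GL(E')$. We claim that
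\begin{equation}\label{eq:hw}
b_{11}^s\det(b_{ij})_{i,j\le m}^s\in\bar\CJ.
\end{equation}

Let $C$ be the matrix with entries $b_{ij}-b_{i1}b_{1j}/b_{11}$, where $2\le i,j\le m$. Taking the Schur complement of the first two rows and columns gives
\[
\pi D(x_1,y_1,x_2+y_2,\dots,x_m+y_m)=-b_{11}^2\det(C+C^T).
\]
Hence $b_{11}^{2s}\det(C+C^T)^s\in\bar\CJ$. The element in \eqref{eq:hw} is $b_{11}^{2s}\det(C)^s$. The subgroup $\GL_{m-1}\times\GL_{m-1}$ acting on the indices $2,\dots,m$ fixes $b_{11}$ and multiplies $C$ on the left and right. So it suffices to show, for a generic square matrix $C$, that $f=\det(C)^s$ lies in the span of the two-sided translates of $f'=\det(\frac12(C+C^T))^s$.

Polynomials in $C$ form a multiplicity-free module, of which $\C f$ is one component. Give them the standard unitarily invariant Hermitian product on a symmetric algebra. The substitution $C\mapsto\frac12(C+C^T)$ is an orthogonal projection in degree one, and hence in every degree. Thus $\langle f',f\rangle=\langle f',f'\rangle>0$. So $f'$ has a non-zero component in $\C f$, which proves \eqref{eq:hw}.

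The element \eqref{eq:hw} is a highest weight vector of $S_\nu E\ot S_\nu E'$, where $\nu=(2s,s^{m-1})$. The ideal generated by this component is the sum of the components with $\mu\supseteq\nu$ \cite[Theorem 4.1]{DEP}. Hence $\bar\CJ$ contains $S_\lambda E\ot S_\lambda E'$.

On multilinear parts, $\pi$ is the map $\CB_r^r\to\C\Sym_r$ which kills all diagrams with a cap. So there is $j\in\CJ_r^r$ such that $\pi(j)$ is the central idempotent of type $\lambda$. If $w$ is harmonic of type $\lambda$, then $w=\pi(j)w=jw=0$.
\end{proof}

\begin{theorem}\label{thm:simple}
Every non-zero quotient $M$ of $W$ which is killed by $\CJ$ is simple.
\end{theorem}

\begin{proof}
Let $M'$ be a non-zero submodule. Its elements of lowest degree are harmonic, so it contains a harmonic element $w\ne0$ of some type $\lambda$. By \eqref{eq:W} and the Littlewood--Richardson rule, $\lambda\supseteq\rho$. In particular $\lambda_m\ge n+1$, so Lemma \ref{lem:vanish} gives $\lambda_1\le\ell$. Thus the first $m$ rows of $\lambda$ are those of $\rho$.

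Since $\Delta$ generates $M$, Lemma \ref{lem:casimir} shows that each $z_r$ acts on $M(r)$ by $\gamma(\rho)$. Therefore
\[
0=\gamma(\lambda)-\gamma(\rho)=\sum_{i>m}\lambda_i(\lambda_i+\delta-2i).
\]
For $i>m$ we have $\lambda_i+\delta-2i\le\ell+\delta-2m-2=-m-1$. Hence $\lambda=\rho$. So $w$ lies in the simple $\Sym_d$-module $M(d)$, and $M'=M$.
\end{proof}

\section{A covariant functor and applications to invariant theory.}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $m\ge1$ and $n\ge0$, and let $\CT$ be the category of tensor powers of the natural representation of $\SOSp(m|2n)$, or equivalently of $\osp(m|2n)$. Setting $\CF(\Delta)=\Lambda$ extends $\CF$ to an equivalence of symmetric tensor categories
\[
\CF:\wt\CB(m|2n)\longrightarrow\CT.
\]
\end{theorem}

We need the analogue of \cite[Lemma 6.2]{LZ2}. Let $M_0$ and $M_1$ be the $\CB$-submodules of $r\mapsto\wt\CB_0^r$ generated by the empty diagram and by $\Delta$ respectively.

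\begin{lemma}\label{lem:str}
We have $\wt\CB_0^r=M_0(r)+M_1(r)$.
\end{lemma}

\begin{proof}
By the symmetric structure, all copies of $\Delta$ in a diagram may be moved to the bottom. So $\wt\CB_0^r$ is spanned by the $b\circ\Delta^{\ot k}$ with $b\in\CB_{kd}^r$. Relation (4) reduces $k$ to $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The tensor $\Lambda$ satisfies (3) by Theorem \ref{thm:known}(2), and it satisfies (2) and (4) by Remark \ref{rem:null}. So the functor exists. It is enough to show that it is bijective on each $\wt\CB_0^r$.

By Theorem \ref{thm:known}, it gives surjections
\[
M_0(r)\longrightarrow(V^{\ot r})^G,\qquad M_1(r)\longrightarrow(V^{\ot r})^{G,\det}.
\]
The first is injective by Theorem \ref{thm:J}. The same theorem shows that $M_1$, which is a quotient of $W$, is killed by $\CJ$. As $\CF(\Delta)\ne0$, Theorem \ref{thm:simple} shows that $M_1$ is simple and that the second map is injective. Since $\CT_0^r$ is the direct sum of the two targets, Lemma \ref{lem:str} completes the proof.
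\end{proof}

\subsection{The ring of invariants}
In a commutative ring one cannot apply caps to a relation, so a presentation of $\CS[E]^{G'}$ needs a further argument. For a polynomial function of $u\in E^m$, let $\partial_i^y$ denote its derivative with respect to $u_i$ in the direction $y\in E$.

\begin{theorem}\label{thm:ring}
The ring $\CS[E]^{\osp(V)}$ is the commutative $\CP[E]$-algebra generated by the space $S_\rho E$ spanned by the super Pfaffians, subject to the following relations, for $u,v\in E^m$, $y\in E$ and $1\le j\le m$:
\begin{align}
D(u_1,\dots,u_m,y)^{n+1}&=0,\label{eq:a}\\
\sum_{i=1}^m(u_j,u_i)\,\partial_i^y\Omega(u)&=\ell\,(u_j,y)\,\Omega(u),\label{eq:b}\\
\Omega(u)\Omega(v)&=K(u,v).\label{eq:c}
\end{align}
\end{theorem}

\begin{proof}
Expansion by cofactors shows that $D(u)$ satisfies \eqref{eq:b} with $2$ in place of $\ell$. For linearly independent $u_i$ the element $\Omega(u)$ is not a zero divisor, so \eqref{eq:b} follows from $\Omega^2=D^\ell$. Thus all three relations hold.

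Modulo \eqref{eq:c}, the algebra is spanned by the images of $\CP[E]$ and $W[E]$. By Theorem \ref{thm:known}, it remains to show that the relations \eqref{eq:b} generate the kernel of $W[E]\to\CS[E]$ as a $\CP[E]$-module.

Their span is natural in $E$, so it equals $R[E]$ for some $\Sym_{d+2}$-submodule $R\subseteq W(d+2)$. The kernel of $W\to\CS$ contains $R$ and vanishes in degree $d$, so $R$ is harmonic. The quotient $M$ of $W$ by the submodule generated by $R$ therefore satisfies
\[
M[E]=W[E]/\CP[E]R[E].
\]
By Theorem \ref{thm:simple}, it suffices to prove that $\CJ$ kills $M$.

Let $\beta$ be a symmetric form on $E$ of rank greater than $m$, and let $\phi$ be a linear functional on the fibre of $M[E]$ at $\beta$. The polynomial $f(u)=\phi(\Delta(u))$ satisfies \eqref{eq:b}, with scalar products evaluated at $\beta$. Write $D_\beta$ for the corresponding value of $D$. Where $D_\beta(u)\ne0$ the matrix $(\beta(u_j,u_i))$ is invertible, so all derivatives of $f^2/D_\beta^\ell$ vanish there. Hence $f^2=cD_\beta^\ell$ for a constant $c$.

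Now $D_\beta$ is not a square. Indeed, if $x_1,\dots,x_{m+1}$ are orthonormal for $\beta$, then
\[
D_\beta(x_1,\dots,x_{m-1},ax_m+bx_{m+1})=a^2+b^2.
\]
As $\ell$ is odd, $f=0$. The $\Delta(u)$ span the fibre, so $\phi=0$. Thus the finitely generated module $M[E]$ is supported on forms of rank at most $m$.

Take $\dim E=2m+1$. Some power of $D=D(x_1,\dots,x_{m+1})$ kills $M[E]$, and Lemma \ref{lem:cayley} gives $D^{n+1}\Delta(x_{m+2},\dots,x_{2m+1})=0$. Substituting arbitrary vectors for the $x_i$ shows that $\CJ[E]M[E]=0$ for every $E$.
\end{proof}

\begin{remark}
The relations \eqref{eq:b} are not accounted for in the dimension formula of \cite[Corollary 6.3]{LZ2}. For $\SO_3$ in degree $5$ that formula gives $10$, whereas the dimension is $6$.
\end{remark}

We next show that the right side of relation (4) is determined, up to a scalar, by the other relations.

\begin{corollary}\label{cor:unique}
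\begin{enumerate}
\item[(a)] The elements of $V^{\ot d}$ satisfying relations {\rm(2)} and {\rm(3)} are the multiples of $\Lambda$.
\item[(b)] The elements of $\CB_0^{2d}$ satisfying {\rm(2)} and {\rm(3)} on both the first and the last $d$ ends are the multiples of $\sK$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) A non-zero solution $w$ generates a quotient of $W$ killed by $\CJ$, which is therefore simple. Every proper submodule of $W$ vanishes in degree $d$, so $W$ has a unique maximal submodule. Hence $w(u)$ satisfies \eqref{eq:b}. Let $u_1,\dots,u_m,y$ be a basis of $E$, and invert $D(u)$. Then $\partial_i^y(w(u)/\Omega(u))=0$ for all $i$. The coordinates of $y$ are independent variables, so $w(u)/\Omega(u)$ is constant.

(b) Let $u$ and $v$ together be a basis of $E$. Suppose that $f\in\CP[E]$ transforms by $\det^\ell$ under the group $\GL_m$ acting on $v$. If $f$ has a non-zero component in $S_\lambda E$, the branching rule from $\GL_{2m}$ to $\GL_m$ gives $\lambda_{m+1}\le\ell$. Since $\lambda$ has even parts, $\lambda_{m+1}\le2n$. So $\CP[E]\to\CS[E]$ is injective on such elements.

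This applies to $\nabla_{ij}K$, where $i,j$ refer to the labels $u$. Its image is $(\nabla_{ij}\Omega(u))\Omega(v)=0$, so $\nabla_{ij}K=0$. Thus $\sK$ is harmonic on the first half, and likewise on the second. It satisfies (3) by \eqref{eq:Kprops}. Any other solution maps to a multiple of $\Lambda\ot\Lambda$ by (a), and the injectivity just proved shows that it is a multiple of $\sK$.
\end{proof}

\section{The quantum case.}

Let $\CO=\C[[h]]$ and $q=e^h$. Let $\CB_h$ be the Birman--Murakami--Wenzl category over $\CO$. This is the category of framed unoriented tangles, modulo
\[
X-X^{-1}=(q-q^{-1})(I\ot I-UA),\qquad XU=q^{1-\delta}U,
\]
with loop value $1+(q^{\delta-1}-q^{1-\delta})/(q-q^{-1})$. Its morphism spaces are finitely generated, and its reduction modulo $h$ is $\CB$.

Let $\CB[[h]]$ and $\CT[[h]]$ be the Drinfeld deformations of $\CB$ and $\CT$. Their morphism spaces are $\CB_r^s[[h]]$ and $\CT_r^s[[h]]$, the braiding of two strands is $X\exp(h(X-UA))$, and the associator is the Knizhnik--Zamolodchikov one. We use three known facts.
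\begin{enumerate}
\item[(i)] A map from a finitely generated $\CO$-module to a free one of finite rank is bijective if it is so modulo $h$. This follows from Nakayama's lemma.
\item[(ii)] The Kontsevich integral gives a braided tensor functor $\CB_h\to\CB[[h]]$ which is the identity modulo $h$. See \cite{LM}; the identities involved are polynomial in $\delta$ in each order of $h$, so the orthogonal case suffices. By (i), this functor is an equivalence.
\item[(iii)] When $\osp(V)$ is simple, $\CT[[h]]$ is equivalent as a braided category to the category of tensor powers of the natural module of the Drinfeld--Jimbo quantum supergroup over $\CO$. This is due to Drinfeld for $n=0$, and follows from Geer's work \cite{Ge} in general; see \cite[\S2]{LZZ}.
\end{enumerate}

The deformed relations are as follows. Relation $(2_h)$ says that every morphism $d\to d-2$ of $\CB_h$ kills $\Delta$. Relation $(3_h)$ says that, for $1\le i<d$,
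\[
X_i\Delta=q\Delta\quad(\ell\nmid i),\qquad
\Bigl(1+\sum_{k=1}^{\ell}q^kX_{i-k+1}\cdots X_i\Bigr)\Delta=0\quad(\ell\mid i).
\]

\begin{theorem}\label{thm:quantum}
The elements of $(\CB_h)_0^{2d}$ satisfying $(2_h)$ and $(3_h)$ on both halves form a free $\CO$-module of rank one. Let $\sK_h$ be any generator. Let $\wt\CB_h$ be the braided tensor category obtained from $\CB_h$ by adjoining $\Delta:0\to d$, subject to $(2_h)$, $(3_h)$ and $\Delta\ot\Delta=\sK_h$. Then $\wt\CB_h$ is equivalent to $\CT[[h]]$ as a braided tensor category.
\end{theorem}

\begin{proof}
Identify $\CB_h$ with $\CB[[h]]$, and bracket $2d$ strands as two groups of $d$. Let $H=\C\Sym_d\Lambda\cong S^\rho$. The space $H[[h]]$ is harmonic and is stable under $(\CB_h)_d^d$. So this algebra acts on it through its Hecke algebra quotient.

Let $a\in(\CB_h)_d^d$ lift the idempotent Hecke symmetriser of the $m$ blocks, and put $\Lambda_h=a\Lambda$. Then $\Lambda_h\equiv\Lambda$ modulo $h$, and $\Lambda_h$ satisfies $(2_h)$ and the first part of $(3_h)$. The Hecke symmetriser of $\ell+1$ consecutive strands acts on $H[[h]]$ as an idempotent. It vanishes modulo $h$ because $\rho_1=\ell$, and so it vanishes. This gives the second part of $(3_h)$.

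By Corollary \ref{cor:unique}(b), $\sK$ generates a copy of $H\ot H$ which is harmonic on both halves. Hence $\sK'=(a\ot a)\sK$ satisfies $(2_h)$ and $(3_h)$ on both halves. It reduces to $\sK$, and $\CF(\sK')=\Lambda_h\ot\Lambda_h$. The module of all solutions is saturated in $(\CB_h)_0^{2d}$, and its reduction lies in $\C\sK$ by the same corollary. It is therefore freely generated by $\sK'$.

Every unit of $\CO$ is a square, so after rescaling $\Delta$ we may take $\sK_h=\sK'$. Then $\Delta\mapsto\Lambda_h$ defines a braided functor $\wt\CB_h\to\CT[[h]]$. Modulo $h$, the presentation becomes Definition \ref{def:cat} and the functor becomes that of Theorem \ref{thm:main}. The morphism spaces of $\wt\CB_h$ are finitely generated, by the argument of Lemma \ref{lem:str}. Now apply (i).
\end{proof}

\section{The special orthogonal group in odd characteristic.}

Now let $n=0$ and $m\ge2$, and let $k$ be algebraically closed of characteristic $p>2$. Here $K(u,v)=\det Q(u,v)$, so Definition \ref{def:cat} defines a category $\wt\CB_k$ over $k$. Let $\CT_k$ be the category of tensor powers of the natural module for $\SO_m(k)$. Sending $\Delta$ to the determinant tensor defines a functor $\CF:\wt\CB_k\to\CT_k$.

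The module $W$ and the construction $M[E]$ make sense over $k$. We have $W[E]=\CP[E]\ot\bigwedge^mE$, and $M(r)$ is still a multilinear part of $M[E]$. The following multilinear relation of degree $m+2$ holds in $\CT_k$, since it is alternating in $m+1$ vectors:
\begin{equation}\label{eq:R}
\sum_{j=0}^m(-1)^j(u,v_j)\,\Delta(v_0,\dots,\widehat{v_j},\dots,v_m)=0.
\end{equation}

\begin{theorem}\label{thm:p}
\begin{enumerate}
\item[(a)] For every odd $p$, the quotient of $\wt\CB_k$ by the relation \eqref{eq:R} is equivalent to $\CT_k$ under $\CF$.
\item[(b)] The relation \eqref{eq:R} holds in $\wt\CB_k$ if and only if $m+2<3p$.
\end{enumerate}
Consequently $\CF:\wt\CB_k\to\CT_k$ is an equivalence if and only if $m+2<3p$.
\end{theorem}

Part (a) is essentially a reformulation of standard monomial theory \cite{DP,LRSS}; the new assertion is (b). We recall what is needed from \cite[\S5]{DP}. For increasing sequences $\bi=(i_1,\dots,i_s)$ and $\bj=(j_1,\dots,j_t)$, write $\bi\le\bj$ if $s\ge t$ and $i_a\le j_a$ for all $a\le t$. When $s=t$, let $[\bi|\bj]$ be the corresponding minor of the matrix of the $(x_i,x_j)$. The \emph{standard products}
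\[
[\bi_1|\bj_1][\bi_2|\bj_2]\cdots,\qquad \bi_1\le\bj_1\le\bi_2\le\bj_2\le\cdots,
\]
form a basis of $\CP[E]$. The kernel of $\CP[E]\to\CS[E]$ is generated by the minors of size $m+1$, and the standard products of smaller minors remain independent. The $\SO_m$-invariants are generated by scalar products and determinants.

\begin{proof}[Proof of (a)]
Fullness has just been recalled. As in Theorem \ref{thm:main}, it suffices to prove injectivity on $M_0$ and $M_1$ separately. Multiplying \eqref{eq:R} by a second $\Delta$ shows that all minors of size $m+1$ vanish. This deals with $M_0$.

Write $\Delta_\bi=\Delta(x_{i_1},\dots,x_{i_m})$. We claim that $M_1[E]$ is spanned by the $\Delta_\bi f$, where $f$ is either $1$ or a standard product with $\bi\le\bi_1$. These elements have independent images. To see this, introduce $m$ new indices $\bj$, smaller than all the others, and multiply by $\Delta_\bj$. The results are the distinct standard products $[\bj|\bi]f$. So the claim implies (a).

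Let $\iota_u$ be the $\CP[E]$-linear antiderivation of $\CP[E]\ot\bigwedge E$ with $\iota_u(v)=(u,v)$. By \eqref{eq:R}, the space $\iota_u(\CP[E]\ot\bigwedge^{m+1}E)$ maps to zero in $M_1[E]$. For $\omega\in\bigwedge^{m+1}E$, the same is then true of
\begin{equation}\label{eq:garnir}
x_{i_1}\wedge\dots\wedge x_{i_{t-1}}\wedge\iota_{u_1}\cdots\iota_{u_t}\omega.
\end{equation}
Indeed, when the $t$ operators are commuted to the left past the $t-1$ factors, at least one operator survives in each term.

We prove the claim by induction on the sum of the entries of $\bi$. Let $f$ be a standard product whose first row sequence $\bi_1=(i'_1,i'_2,\dots)$ has length at most $m$, and suppose that $i_t>i'_t$ for some $t$. In \eqref{eq:garnir}, let $\omega$ be the wedge product of the basis vectors with indices
\[
i'_1<\dots<i'_t<i_t<\dots<i_m.
\]
This expresses $\Delta_\bi$ times any $t\times t$ minor with rows $i'_1,\dots,i'_t$ as a $\CP[E]$-combination of elements $\Delta_{\bi''}$ of smaller sum. Expanding $[\bi_1|\bj_1]$ along its first $t$ rows completes the induction.
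\end{proof}

\begin{proof}[Proof of (b)]
Let $\alpha=\sK\ot\Delta-\Delta\ot\sK\in W(3m)$, and let $L$ be the submodule it generates. We first show that $M_1=W/L$. Both terms of $\alpha$ equal $\Delta^{\ot3}$ in $\wt\CB_k$, so there is a surjection $W/L\to M_1$.

The element $\sK$ is symmetric in its two halves. So in $W/L$ the element $\sK\ot\Delta$ is symmetric in its three groups of $m$ ends. It follows that $\sK^{\ot j}\ot\Delta$ is unchanged when its last group is exchanged with any other, and hence is symmetric in all $2j+1$ groups. Before (2)--(4) are imposed, the morphisms $0\to r$ are the combinations of diagrams $b\circ\Delta^{\ot i}$, taken up to permutation of the copies of $\Delta$. Thus
\[
b\circ\Delta^{\ot(2j+1)}\mapsto b(\sK^{\ot j}\ot\Delta),\qquad b\circ\Delta^{\ot2j}\mapsto0
\]
is a well-defined map to $W/L$. It kills $b\circ(f\ot\Delta^{\ot i})$ whenever $f$ is one of the relations (2)--(4). It therefore induces an inverse to the surjection.

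We now compute $L(m+2)$, working at first over $\Z$ with $\delta=m$. For distinct $i,j\in\{1,\dots,m+2\}$, put
\[
\langle i,j\rangle=\operatorname{sgn}(i,j,l_1,\dots,l_m)\,(x_i,x_j)\,\Delta(x_{l_1},\dots,x_{l_m}),
\]
where $l_1,\dots,l_m$ are the remaining indices. Then $\langle j,i\rangle=-\langle i,j\rangle$, and the $\langle i,j\rangle$ with $i<j$ form a basis of $W(m+2)$. Relation \eqref{eq:R} says that the elements $R_i=\sum_{j\ne i}\langle i,j\rangle$ vanish. For disjoint sets $N,N'$, put $\langle N,N'\rangle=\sum_{i\in N,\,j\in N'}\langle i,j\rangle$.

Apply to $\alpha$ a Brauer diagram $3m\to m+2$. The result is zero if a cap lies within one group. It is also zero if there are more than $m-1$ caps, because $\CF(\alpha)=0$ and $\CF$ is injective on $W(r)$ for $r\le m$. Suppose then that $a$, $b$ and $c$ caps join groups $1$ and $2$, groups $2$ and $3$, and groups $1$ and $3$ respectively, with $a+b+c=m-1$. The free ends of the three groups form sets $N_1,N_2,N_3$ of sizes $b+1$, $c+1$, $a+1$. Every ordered partition of $\{1,\dots,m+2\}$ into three non-empty sets occurs in this way.

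Consider the term $\sK\ot\Delta$. Closing one strand of $\Sigma_r$ gives $(m-r+1)\Sigma_{r-1}$ \cite[Lemma 5.3]{LZ2}, so the first $a$ caps turn $\Sigma_m$ into $\pm a!\,\Sigma_{m-a}$. Expand this antisymmetriser. A term which joins two ends of $\Delta$ is zero. Every other term has exactly one arc from some $i\in N_1$ to some $j\in N_2$. For given $i,j$ there are $b!\,c!$ such terms, and they are equal because $\Delta$ is alternating. The total is alternating in $N_1$ and in $N_2$, so it is $\pm a!\,b!\,c!\,\langle N_1,N_2\rangle$. In the same way, $\Delta\ot\sK$ gives $\pm a!\,b!\,c!\,\langle N_2,N_3\rangle$.

To find the relative sign, note that $\CF$ kills both $\alpha$ and
\[
\sum_{j\in N_2}R_j=\langle N_2,N_3\rangle-\langle N_1,N_2\rangle.
\]
It does not kill $\langle N_1,N_2\rangle$. Indeed, place the first orthonormal basis vector at one position in each of $N_1,N_2,N_3$, and the other $m-1$ basis vectors at the remaining positions; the corresponding coefficient is $\pm1$. Hence the diagram sends $\alpha$ to
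\begin{equation}\label{eq:abc}
\pm\,a!\,b!\,c!\sum_{j\in N_2}R_j.
\end{equation}

Reduce \eqref{eq:abc} modulo $p$. Then $L(m+2)$ is spanned by the sums $\sum_{j\in N_2}R_j$ for those partitions whose three parts all have size at most $p$. There are three cases.

If $m+2>3p$, there is no such partition, so $R_1\notin L$.

If $m+2=3p$, then $|N_2|=p$. The only linear relation among the $R_i$ is $\sum R_i=0$, so $R_i\mapsto1$ defines a functional on their span. It kills $L(m+2)$, and again $R_1\notin L$.

If $m+2<3p$, the sizes can be chosen with $|N_2|<p$. Exchanging one element of $N_2$ with one outside it gives $R_i\equiv R_j$ modulo $L$ for all $i,j$. Then $|N_2|R_i\in L$, and so $R_i\in L$.
\end{proof}

\end{document}
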